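\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathscr K}
\newcommand{\W}{\mathscr W}
\newcommand{\Pk}{\mathscr P_k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Uniform hyperbolicity of graphs of multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a surface $S$ of finite type and a collection $\W$ of witness subsurfaces, we consider the graph $\K(S,\W)$ of multicurves that cut every witness. Vokes showed that it is Gromov hyperbolic if $\W$ is invariant under the pure mapping class group and no two witnesses are disjoint. We prove that the hyperbolicity constant can be chosen independently of both $S$ and $\W$, and that without invariance it depends only on the genus. In particular, Mj's graphs interpolating between the pants graph and the curve graph are uniformly hyperbolic whenever they are hyperbolic.
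\end{abstract}

\maketitle

\section{Introduction, definitions and main results}

Let $\Sigma$ be a closed connected orientable surface of genus $g$, let $P\subset\Sigma$ be finite, and suppose that $S=\Sigma\setminus P$ has complexity $\xi(S)=3g-3+|P|\geq1$. The large-scale geometry of a graph of curves on $S$ is typically governed by its \emph{witnesses}, the subsurfaces cut by every vertex \cite{MS}. Following Vokes \cite{Vokes}, we may start from the witnesses and build the graph from them:

\begin{definition}\label{def:K}
A \emph{witness set} on $S$ is a set $\W$ of isotopy classes of connected subsurfaces of positive complexity, such that $S\in\W$ and every connected subsurface containing a member of $\W$ is a member of $\W$. Its members are called \emph{witnesses}. We say that $\W$ is \emph{invariant} if the pure mapping class group $\PMod(S)$ preserves it.

The graph $\K(S,\W)$ has a vertex for each multicurve $x$ such that no component of $S\setminus x$ is a witness. Two vertices are adjacent if one contains the other, or if they are pants decompositions that differ by an elementary move.
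\end{definition}

Every pants decomposition is a vertex, and adjacent vertices intersect at most twice. One may think of $\K(S,\W)$ as the pants graph in which, for each vertex $x$, the pants decompositions containing $x$ have been coned off. It differs from the model in \cite[Definition~3.1]{Vokes} essentially in that several curves may be added along one edge. This does not change the quasi-isometry type, and it is necessary for uniform constants (Remark~\ref{rmk:vokes}). Our main result is that one constant serves for all of these graphs that are hyperbolic:

\begin{thm}\label{thm:main}
There is a constant $\delta$ such that the following holds for every surface $S$ and every invariant witness set $\W$ on $S$. If no two witnesses are disjoint, then $\K(S,\W)$ is $\delta$-hyperbolic. Otherwise it contains a quasi-isometrically embedded copy of $\Z^2$.
\end{thm}

\begin{thm}\label{thm:genus}
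For every $g$ there is a constant $\delta_g$ such that, if $S$ has genus $g$ and $\W$ is any witness set on $S$ in which no two witnesses are disjoint, then $\K(S,\W)$ is $\delta_g$-hyperbolic.
\end{thm}

Section~\ref{sec:walls} shows that $\K(S,\W)$ is connected and introduces \emph{walls}. These are connected graphs in $S$ that meet every witness, but cease to do so when one edge is deleted. Section~\ref{sec:bound} bounds the distance between two walls by the number of components of their intersection. This is the only step that uses invariance. Section~\ref{sec:hyp} deduces hyperbolicity from the guessing geodesics lemma, and Section~\ref{sec:nonhyp} recalls the standard argument for the last sentence of Theorem~\ref{thm:main}.

Section~\ref{sec:mj} applies the theorem to the interpolating graphs of Mj \cite{Mj}. For $0\leq k<\xi(S)$, the graph $\Pk(S)$ is obtained from the pants graph by joining two pants decompositions whenever they agree outside a connected subsurface of complexity at most $k$. Mj conjectured that $\Pk(S)$ is hyperbolic when $S$ has no two disjoint subsurfaces of complexity greater than $k$, as happens for every $k\geq\xi(S)/2-1$. Kuno, Kuramochi and Sakai \cite{KKS} recently deduced the conjecture from Vokes's theorem, with a constant depending on $S$ and $k$. We remove this dependence:

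\begin{cor}\label{cor:mj}
There is a constant $\delta'$ such that $\Pk(S)$ is $\delta'$-hyperbolic whenever $S$ has no two disjoint connected subsurfaces of complexity greater than $k$. If moreover $k\geq1$, then so is the graph whose vertices are the multicurves with $\xi(S)-k$ components and whose edges are given by disjointness.
\end{cor}

\subsection{Motivation}

Masur and Minsky \cite{MM1} proved that the curve graph is hyperbolic, and the same has since been shown for many other graphs: the pants graph in complexity two \cite{BF}, the arc graph \cite{MS}, and certain graphs of nonseparating multicurves \cite{Ham}. Vokes \cite{Vokes} placed such results in one framework. She showed that every \emph{twist-free} graph of multicurves is quasi-isometric to the model built from its witnesses, and that it is hyperbolic exactly when no two witnesses are disjoint; see also \cite{RV}. The proof goes through hierarchical hyperbolicity, and its constants depend on the surface.

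Whether the constant can be made independent of the surface is a separate question. It matters because only uniform estimates survive passage to a limit, for instance to surfaces of infinite type \cite{AV} or to the fine curve graph \cite{BHW}. The answer is positive for curve graphs by work of Aougab \cite{Aougab}, Bowditch \cite{Bowditch}, Clay, Rafi and Schleimer \cite{CRS}, and Hensel, Przytycki and Webb \cite{HPW}. The last of these papers also treats arc graphs. Rasmussen \cite{Ras} answered the question for nonseparating curve graphs, where it had been raised by Aramayona and Valdez \cite{AV}.

The closest earlier result to Theorem~\ref{thm:main} is Kopreski's theorem on prescribed arc graphs \cite{Kop}, which is uniform over a whole family of witness sets, indexed by graphs on the set of punctures. There the absence of disjoint witnesses corresponds to an odd cycle, and a two-colouring argument along the cycle makes triangles of unicorn paths slim.

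Each of these proofs is adapted to the particular curves or arcs in question, and to our knowledge no uniform bound was known for general witness sets. The general class is much larger. It contains the witness sets of Corollary~\ref{cor:mj}, for which every vertex may have a number of components comparable to $\xi(S)$. It also contains one witness set for each hypergraph on $P$ that is not $2$-colourable, namely the subsurfaces of positive complexity no complementary component of which contains a hyperedge. Indeed, two disjoint such subsurfaces would each have a complementary component containing the other, and these two components would cover $P$ and give a $2$-colouring.

Our paths generalize the unicorn paths of \cite{HPW} and the bicorn paths of \cite{PS}, with connected graphs in place of subarcs. The proof uses neither hierarchies nor the hyperbolicity of the curve graph. We do not compute $\delta$, and we do not know whether $\delta_g$ can be chosen independently of $g$.

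\subsection{Conventions}

A \emph{curve} is a simple closed curve in $S$ that bounds neither a disc nor a once-punctured disc. A \emph{subsurface} is connected and bounded by curves. If $c$ is a disjoint union of simple closed curves, possibly inessential or parallel, then $[c]$ denotes the multicurve formed by its essential isotopy classes.

Graphs in $S$ are finite and embedded, and we subdivide them freely. When several graphs are considered together, we assume that they are subgraphs of their union. To ensure this, we fix a complete hyperbolic metric on $S$ and take edges to be piecewise geodesic. We write $N(G)$ for a closed regular neighbourhood of $G$, and $G-e$ for $G$ with the interior of an edge $e$ removed. A \emph{face} of $G$ is a component of $S\setminus G$.

Until the end of Section~\ref{sec:hyp}, we assume that no two witnesses are disjoint.

\begin{nota}
Let $d$ be the metric on $\K=\K(S,\W)$. We write $x\approx y$ if $d(x,y)$ is bounded by a constant that is absolute when $\W$ is invariant, and depends only on $g$ in general. We write $x\approx_k y$ if the constant may depend on $k$ as well.
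\end{nota}

\subsection{Large, light and heavy sets}

The \emph{fill} of a compact connected surface $N\subset S$ is the union of $N$ with those complementary components that are discs or once-punctured discs. It is a disc, a once-punctured disc, or a subsurface.

\begin{definition}
A connected graph $L\subset S$ is \emph{large} if the fill of $N(L)$ is a witness. A subset of $\Sigma$ is \emph{large} if it contains a large graph. A graph is \emph{heavy} if it meets every large graph, and \emph{light} otherwise.
\end{definition}

Thus a graph is light exactly when one of its faces is large. The large graphs form a bramble in the sense of \cite{ST}:

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item A connected graph $G$ is large if $N(G)$ is large. A subsurface is large if and only if it is a witness. An embedded sphere with at most three holes and punctures in total is not large.
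\item Any two large sets intersect. In particular, large graphs are heavy.
\item A point is light. Adding a pendant edge to a graph, or contracting an edge that is not a loop, does not change whether the graph is large or light.
\item A disjoint union $c$ of simple closed curves is heavy if and only if $[c]$ is a vertex of $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N\subset N'$ are connected, then the fill of $N$ lies in the fill of $N'$, because a component of $S\setminus N'$ inside a complementary disc or once-punctured disc of $N$ is again such a disc. Every subsurface is the fill of a neighbourhood of some graph. Since witnesses have positive complexity and $\W$ is closed under enlargement, (i) follows.

A large graph cannot lie in a disc or a once-punctured disc. Two disjoint large graphs would therefore have disjoint fills, which gives (ii). A point is light because $S\in\W$, and the operations in (iii) preserve the isotopy class of the regular neighbourhood.

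For (iv), a large graph missing $c$ lies in a complementary component of the essential curves of $c$, and this component is a witness. Conversely, if such a component is a witness, then it contains a large graph that avoids the discs and once-punctured discs bounded by the inessential curves of $c$.
\end{proof}

\section{Connectedness of $\K(S,\W)$ and walls}\label{sec:walls}

\begin{lem}\label{lem:int}
If $x,y$ are vertices with $i(x,y)\leq k$, then $d(x,y)$ is bounded in terms of $k$ alone. In particular, $\K$ is connected.
\end{lem}

\begin{proof}
If $i(x,y)=0$, then $x\cup y$ is a vertex containing both. Otherwise put $x,y$ in minimal position, and let $x_0\subset x$ and $y_0\subset y$ consist of the curves that cross the other multicurve. Let $Z$ be the union of $N(x_0\cup y_0)$ with its complementary discs and once-punctured discs. Since there are at most $k$ crossings, the triple $(Z,x_0,y_0)$ has one of finitely many homeomorphism types, whatever the surface $S$.

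Pants graphs are connected \cite{HT}. Hence a sequence of elementary moves, of length bounded in terms of $k$, leads from a pants decomposition of $Z$ containing $x_0$ to one containing $y_0$. The remaining curves of $x$ and $y$ miss $Z$ and do not cross each other. Extend them, together with $\partial Z$, to a multicurve cutting $S\setminus Z$ into pairs of pants, and add this multicurve to each term of the sequence. We obtain a path in $\K$ from a vertex containing $x$ to a vertex containing $y$.
\end{proof}

\subsection{Walls}

\begin{definition}
A \emph{wall} is a connected heavy graph $G$ having an edge $e$ such that $G-e$ is connected and light. Choosing $N(G-e)$ in the interior of $N(G)$, we put
\[
\mu(G)=[\partial N(G)\cup\partial N(G-e)].
\]
\end{definition}

\begin{lem}
If $G$ is a wall, then $\mu(G)$ is a vertex of $\K$.
\end{lem}

\begin{proof}
We check that no complementary region of $\partial N(G)\cup\partial N(G-e)$ is large. Those outside $N(G)$ are not large because $G$ is heavy. If $N(G-e)$ were large, then $G-e$ would be large and hence heavy. The remaining regions are annuli and one pair of pants.
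\end{proof}

We write $G$ in place of $\mu(G)$ when measuring distances. The next lemma shows in particular that the choice of $e$ is immaterial. An \emph{exit} of a graph $Y$ from a graph $X$ is a half-edge of $Y$ that issues from a vertex of $X$ and does not belong to $X$. There are no exits if $Y\subset X$, or if $Y\cap X=\varnothing$.

\begin{lem}\label{lem:exits}
If a wall $G'$ has at most $k$ exits from a wall $G$, then $d(G,G')$ is bounded in terms of $k$ alone.
\end{lem}

\begin{proof}
If $N(Y)$ is much thinner than $N(X)$, then their boundaries cross twice for each exit of $Y$ from $X$, and nowhere else. Each of $G'$ and $G'-e'$ has at most $k$ exits from $G$ and at most $k+2$ exits from $G-e$. So $i(\mu(G),\mu(G'))\leq8k+8$, and Lemma~\ref{lem:int} applies.
\end{proof}

Walls are found as follows. A \emph{sweep} of a connected graph $H$ is a sequence of connected subgraphs that begins with a vertex, ends with $H$, and grows by one edge at a time. Given a connected subgraph $Z\subset H$ and a vertex of $Z$, there is a sweep from that vertex \emph{through} $Z$, that is, having $Z$ as a term. If $H$ is heavy, then the first heavy term of any sweep is a wall, by Lemma~\ref{lem:basic}(iii). For a sweep through $Z$, this wall lies in $Z$ if $Z$ is heavy, and contains $Z$ if $Z$ is light.

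\section{An upper bound for distance}\label{sec:bound}

\begin{prop}\label{prop:key}
If the intersection of two walls $G_1,G_2$ has at most $k$ components, then $G_1\approx_k G_2$.
\end{prop}

Most of the work lies in the case $k=1$. We reduce it to a statement about subgraphs of a rose, which we prove first with a bound depending on $g$, and then with an absolute bound for invariant $\W$ and $g\geq6$.

\subsection{Standard walls}

A \emph{rose} is a graph in $S$ with a single vertex $o$. It is \emph{complete} if, for each $p\in P$, it has a distinguished loop $\ell_p$ bounding a face $\Delta_p$ that is a disc punctured only at $p$, and all its other faces are unpunctured discs. Every rose extends to a complete one: add the loops $\ell_p$ around disjoint arcs from $o$ to the punctures, and then cut the remaining faces into discs by further loops at $o$.

Let $E$ be a complete rose. We identify a subrose with its set of edges, and $\ell_p$ with $p$. Let $\Gamma$ be the dual graph, with a vertex for each unpunctured face and an edge for each element of $E\setminus P$. It is connected, and by Euler's formula its first Betti number is $2g$. A \emph{basis} is the complement $B\subset E\setminus P$ of a spanning tree of $\Gamma$, so that $|B|=2g$. We put
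\[
\Omega_B=B\sqcup P.
\]
The faces of a subrose $X\subset\Omega_B$ are the discs $\Delta_p$ with $p\in X$, and one further face $U(X)$. Thus $X$ is light if and only if $U(X)$ is large. Since $U(\Omega_B)$ is a disc, $\Omega_B$ is heavy. A wall contained in some $\Omega_B$ is called \emph{standard}.

\begin{lem}\label{lem:standard}
If two walls $G_1,G_2$ have connected nonempty intersection, then there is a complete rose with standard walls $w_1,w_2$ such that $G_i\approx w_i$.
\end{lem}

\begin{proof}
Extend a spanning tree of $G_1\cap G_2$ to spanning trees of $G_1$ and of $G_2$. Their union $T$ is a spanning tree of $G_1\cup G_2$, and $G_i\cup T$ is obtained from $G_i$ by adding pendant edges. So $G_i\cup T$ is a wall containing $G_i$. Sweeping it through the light graph $T$ gives a wall $G_i'$ with $T\subset G_i'\subset G_i\cup T$, whose last edge is not in $T$. By Lemma~\ref{lem:exits}, $G_i\approx G_i'$. Contracting $T$ does not change $\mu(G_i')$, so we may assume that both walls are subroses of a complete rose $E$.

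Now let $G\subset E$ be a wall, and let $U$ be the large face of $G-e$. Let $X\supset G-e$ consist of the edges of $E$ whose interiors are not in $U$, so that $U$ is also a face of $X$. The faces and edges of $E$ inside $U$ determine a connected subgraph $\Gamma_U\subset\Gamma$. Extend a spanning tree of $\Gamma_U$ to a spanning tree of $\Gamma$, and let $B$ be the resulting basis. Let $f_1,\dots,f_r$ be the edges of $\Omega_B$ inside $U$, and put
\[
X_j=X\cup\{f_1,\dots,f_j\},\qquad Y_j=X_j\cap\Omega_B.
\]
The faces of $X_j$ outside $U$ are not large, by Lemma~\ref{lem:basic}(ii). Apart from discs $\Delta_p$, there is exactly one face $U_j$ of $X_j$ inside $U$. The face $U(Y_j)$ is obtained from $U_j$ by attaching the unpunctured faces of $E$ outside $U$ one at a time, each along a single edge, following the spanning tree of $\Gamma$. Hence $U(Y_j)$ is large if and only if $U_j$ is, and $Y_j$ is light if and only if $X_j$ is.

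Since $X_0$ is light and $Y_r=\Omega_B$ is heavy, there is a first $j\geq1$ for which $X_j$ and $Y_j$ are heavy. Both are walls, $Y_j\subset X_j$, and $G$ has at most two exits from $X_j$. By Lemma~\ref{lem:exits}, $G\approx X_j\approx Y_j$, and $Y_j$ is standard.
\end{proof}

For a total order $\prec$ on $\Omega_B$, we let $w(\prec)$ be its shortest heavy initial segment. This is a standard wall, with $e$ its last element.

\subsection{Bounded genus}

\begin{lem}\label{lem:smallgenus}
The distance between any two standard walls of a complete rose is bounded in terms of $g$ alone.
\end{lem}

\begin{proof}
Fix a basis $B$. We first find a heavy rose $Z\supset B$ with at most $2g+2$ edges that meets the loops $\ell_p$ only at $o$. If $B$ is heavy, take $Z=B$. Otherwise the punctured disc $U(B)$ is large. Number the punctures $p_1,\dots,p_n$ in the order in which their loops occur around the polygon $U(\Omega_B)$. Let $\lambda_j$ be an arc in this polygon from the corner before $\ell_{p_1}$ to the corner after $\ell_{p_j}$, with these arcs having disjoint interiors. The loop $\lambda_j$ divides $U(B)$ into a disc $V_j$ punctured at $p_1,\dots,p_j$ and a disc $V_j'$ containing the other punctures.

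The disc $V_n$ is large and $V_1$ is not, so there is a least $j\geq2$ for which $V_j$ is large. The faces of $Z=B\cup\lambda_{j-1}\cup\lambda_j$ are $V_{j-1}$, a once-punctured disc, and $V_j'$. The last is disjoint from $V_j$, so none of the three is large, and $Z$ is heavy. Choose a wall $z\subset Z$ by a sweep from $o$. It has at most $4g+4$ exits from any wall in $\Omega_B$. By Lemma~\ref{lem:exits}, the walls in $\Omega_B$ form a set of diameter bounded in terms of $g$.

Given two bases $B,B'$, order $\Omega_B$ and $\Omega_{B'}$ so that both begin with $P$, in the same order. The resulting walls are either equal or both contain $P$. In either case one has at most $4g$ exits from the other.
\end{proof}

\subsection{Large genus}

In this subsection $\W$ is invariant and $g\geq6$. We call a compact connected surface $Y\subset\Sigma$ \emph{narrow} if $\partial Y$ misses $P$, the complement $\Sigma\setminus Y$ is connected and nonempty, and $b_1(Y)\leq g/2$. Here and below, Betti numbers and Euler characteristics are computed in $\Sigma$, with the punctures filled in. A set $Q\subset P$ is \emph{winning} if it contains $Y\cap P$ for some large narrow surface $Y$.

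\begin{lem}\label{lem:winning}
Any two winning sets intersect. In particular, the empty set is not winning.
\end{lem}

\begin{proof}
Let $Y$ be narrow, with genus $u$ and $m$ boundary components, and put $v=u+m-1\leq b_1(Y)\leq g/2$. By the classification of surfaces, the $\PMod(S)$-orbit of $Y$ is determined by $u$, $m$ and $Y\cap P$. Let $V\subset\Sigma$ be any surface of genus $v$ with one boundary component and $V\cap P=Y\cap P$. Cutting $m-1$ of its handles along arcs gives a surface of genus $u$ with $m$ boundary components and connected complement. So $V$ contains a translate of $Y$.

Suppose that $Y'$ is also narrow and shares no puncture with $Y$. Since $v+v'\leq g$, we may choose the corresponding surfaces $V,V'$ disjoint. By invariance and Lemma~\ref{lem:basic}(ii), $Y$ and $Y'$ are not both large.
\end{proof}

We use the following case of a theorem of Kaiser \cite{Kaiser}: if finitely many subsets of $\R$ intersect pairwise, and each is a union of at most two compact intervals, then some set of three points meets them all.

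\begin{lem}\label{lem:partition}
There is a partition $P=P_0\sqcup P_1\sqcup\dots\sqcup P_4$, with parts possibly empty, such that $|P_0|\leq3$ and $P_i\cup P_j$ is not winning for any $i,j\geq1$.
\end{lem}

\begin{proof}
Identify $P$ with $\{1,\dots,n\}$, and consider the winning sets that are unions of at most two intervals of integers. They intersect pairwise. Apply Kaiser's theorem to the corresponding unions of real intervals, and round the three points down to integers. We obtain a set $P_0\subset P$ of at most three points that meets every such winning set. Let $P_1,\dots,P_4$ be the intervals into which it divides $P$.
\end{proof}

The next lemma allows us to reorder many edges at bounded cost.

\begin{lem}\label{lem:block}
Let $X\subset X'\subset\Omega_B$, with $X$ light and $X'$ heavy. Suppose that $X'\setminus X$ contains at most $g/2-1$ edges of $B$, and that $(X'\setminus X)\cap P$ is not winning. Then there is a vertex $v$ of $\K$ such that $i(v,[\partial N(Y)])\leq2$ whenever $X\subset Y\subset X'$.
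\end{lem}

\begin{proof}
For $Y\subset\Omega_B$, let $M(Y)\subset\Sigma$ be the union of $N(Y)$ with the discs $\Delta_p\cup\{p\}$ for $p\in Y$. This surface and its complement are connected, and
\[
[\partial M(Y)]=[\partial N(Y)],\qquad \chi(M(Y))=1-|Y\cap B|.
\]
Choose $M(X)$ in the interior of $M(X')$, and let $D$ be the closure of $M(X')\setminus M(X)$. Its punctures are $(X'\setminus X)\cap P$, and $\chi(D)\geq1-g/2$. Since $M(X')$ and the complement of $M(X)$ are connected, every component of $D$ meets both $\partial M(X)$ and $\partial M(X')$. So every component has nonpositive Euler characteristic, and therefore has first Betti number at most $g/2$.

Choose a corner of the face $U(X')$ at $o$, and let $\tau\subset D$ be a radial arc in that corner from $\partial M(X)$ to $\partial M(X')$. For $X\subset Y\subset X'$, we may take $\partial M(Y)$ to lie in the interior of $D$ and to cross $\tau$ once. Let $D^\circ$ be obtained from $D$ by removing a thin open neighbourhood of $\partial D\cup\tau$. The arc $\tau$ joins $M(X)$ to $\Sigma\setminus M(X')$, so $\Sigma\setminus D^\circ$ is connected. Hence each component of $D^\circ$ has connected complement. Cutting along $\tau$ does not increase first Betti numbers, so these components are narrow. Their punctures do not form a winning set, so none of them is large.

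The other complementary regions of $\partial D\cup\partial D^\circ$ are $M(X)$, the complement of $M(X')$, some annuli, and one pair of pants. The first is not large because $X$ is light, and the second is not large because $X'$ is heavy. Thus $v=[\partial D\cup\partial D^\circ]$ is a vertex. Finally, $\partial M(Y)$ misses $\partial D$ and crosses $\partial D^\circ$ twice, once on each side of $\tau$.
\end{proof}

\begin{lem}\label{lem:largegenus}
If $\W$ is invariant and $g\geq6$, then the distance between any two standard walls of a complete rose is bounded by an absolute constant.
\end{lem}

\begin{proof}
First let $w_1,w_2$ be walls in the same $\Omega_B$. Divide $B$ into at most $18$ sets of size at most $\lfloor(g-2)/4\rfloor$. Together with the sets $P_1,\dots,P_4$ of Lemma~\ref{lem:partition}, these partition $\Omega_B\setminus P_0$ into at most $22$ parts. Subdivide each part according to membership in $w_1$ and in $w_2$. We obtain at most $88$ \emph{blocks}, and the union of any two blocks contains at most $g/2-1$ edges of $B$ and a set of punctures that is not winning.

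Fix an order on $P_0$ and on each block. We consider the orders on $\Omega_B$ that list $P_0$ first and then the blocks, one after another. There is such an order $\prec_i$ in which $P_0\cup w_i$ is an initial segment. Then $w(\prec_i)\subset P_0\cup w_i$ has at most six exits from $w_i$, so $w(\prec_i)\approx w_i$.

We can pass from $\prec_1$ to $\prec_2$ by at most $\binom{88}{2}$ transpositions of consecutive blocks. Let $\prec$ and $\prec'$ differ by one transposition. Let $X$ be the initial segment preceding the two blocks, and let $X'$ be its union with them. If $X$ is heavy or $X'$ is light, then $w(\prec)=w(\prec')$. Otherwise both walls lie between $X$ and $X'$, and still do so after their last edges are deleted. By Lemma~\ref{lem:block}, both $\mu(w(\prec))$ and $\mu(w(\prec'))$ intersect one vertex $v$ at most four times. Lemma~\ref{lem:int} gives $w(\prec)\approx w(\prec')$, and hence $w_1\approx w_2$.

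Next let $B,B'$ be bases with $|B\setminus B'|\leq g/2$, and put $X=(B\cap B')\cup P$. The closure of $\Sigma\setminus M(X)$ has connected complement, contains no punctures, and has first Betti number $2g-|B\cap B'|\leq g/2$. By Lemma~\ref{lem:winning} it is not large. So $X$ is heavy, and it contains a wall that lies in both $\Omega_B$ and $\Omega_{B'}$. Any two bases are related by at most $2g$ exchanges of one edge, and therefore by at most five steps of this kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Disjoint walls are covered by Lemma~\ref{lem:exits}. Walls with connected nonempty intersection are covered by Lemmas~\ref{lem:standard}, \ref{lem:smallgenus} and~\ref{lem:largegenus}.

In general, enlarge $G_1\cap G_2$ to a connected graph $Z\subset G_1$ by adding at most $k-1$ paths, each meeting the graph built so far only in its endpoints. Then $Z$ has at most $2k-2$ exits from $G_2$. Sweep $G_2\cup Z$ through $Z$ to obtain a wall $G_3$. It has at most $2k-2$ exits from $G_2$, and $G_3\cap G_1$ is either $G_3$ or $Z$, so is connected. Thus $G_1\approx G_3\approx_k G_2$.
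\end{proof}

\subsection{Comparing walls with multicurves}

\begin{cor}\label{cor:inside}
Let $G$ be a wall and $H$ a connected heavy graph. If $G\cap H$ has at most $k$ components, then there is a wall $G'\subset H$ with $G'\approx_k G$.
\end{cor}

\begin{proof}
If $G\cap H=\varnothing$, take any wall in $H$. Otherwise enlarge $G\cap H$ to a connected graph $Z\subset H$ by adding at most $k-1$ paths as above, and sweep $H$ through $Z$ to obtain $G'$. If $G'\supset Z$, then $G'\cap G=H\cap G$ and Proposition~\ref{prop:key} applies. If $G'\subset Z$, then $G'$ has at most $2k-2$ exits from $G$.
\end{proof}

Let $x$ be a vertex of $\K$, realized as a union of disjoint curves. A \emph{cactus} on $x$ is a connected graph $H\supset x$ that becomes a tree $H/x$ when each curve of $x$ is collapsed to a point. It is heavy because $x$ is.

\begin{lem}\label{lem:excess}
Let $x$ be a vertex and $G$ a wall.
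\begin{enumerate}[label=(\roman*)]
\item If $G$ lies in a cactus on $x$, then $G\approx x$.
\item Let $n_\gamma$ be the number of components of $G\cap\gamma$. If $\sum_{\gamma\in x}\max(n_\gamma-1,0)\leq k$, then $G\approx_k x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sweep the cactus $H$ in such a way that each curve of $x$, once reached, is completed before any other edge is added. Every step adds a pendant edge, except for the steps that complete a curve. So the first heavy term $W$ is the full preimage of a subtree of $H/x$, and each curve of $x$ lies in $W$ or misses it. Only the curve containing the last edge of $W$ can cross $\mu(W)$, and it does so at most twice. Hence $W\approx x$. An embedded path in $H$ with endpoints in $W$ lies in $W$, so $G\cap W$ is connected or empty. Proposition~\ref{prop:key} gives $G\approx W$.

(ii) Choose a connected graph $J\supset G\cup x$, and let $J/x$ be its quotient by collapsing each curve of $x$. Extend a spanning tree of the image of $G$ to a spanning tree of $J/x$, and let $H\subset J$ be its preimage. Then $H$ is a cactus on $x$. The graph $G\cap H$ becomes connected when each nonempty set $G\cap\gamma$ is collapsed to a point, so it has at most $k+1$ components. Now apply Corollary~\ref{cor:inside} and (i).
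\end{proof}

\section{$(S,\W)$ for which $\K(S,\W)$ is hyperbolic}\label{sec:hyp}

We use the following criterion, due to Masur and Schleimer \cite{MS}, in the form given by Bowditch \cite[Proposition~3.1]{Bowditch}.

\begin{thm}[Guessing geodesics]\label{thm:gg}
Let $h\geq2$, and let $\mathscr G$ be a connected graph in which each pair of vertices $a,b$ is assigned a connected subgraph $\mathscr L(a,b)$ containing them. Suppose that
\begin{enumerate}[label=(\Roman*)]
\item $\diam\mathscr L(a,b)\leq h$ whenever $d(a,b)\leq1$, and
\item $\mathscr L(a,b)$ lies in the $h$-neighbourhood of $\mathscr L(a,c)\cup\mathscr L(c,b)$ for all $a,b,c$.
\end{enumerate}
Then $\mathscr G$ is hyperbolic, with a constant that depends only on $h$ and is $O(h\log h)$.
\end{thm}

We realize every curve $\gamma$ as a geodesic, and fix a base point $p_\gamma\in\gamma$ once and for all. A \emph{scaffold} for a vertex $a$ is a graph $a\cup T$, where $T$ is a tree meeting each curve $\gamma\in a$ exactly in $p_\gamma$. To construct one, choose a point in each component of $S\setminus a$, join it by disjoint arcs to the base points on the boundary of that component, and take a spanning tree of the resulting graph. A scaffold for $a$ is a cactus on $a$.

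\begin{definition}
Let $A,B$ be connected heavy graphs. An \emph{$(A,B)$-wall} is a wall of the form $A'\cup B'$, where $A'\subset A$ and $B'\subset B$ are connected subgraphs, one of which may be empty.
\end{definition}

Fix a scaffold $A(a)$ for each vertex $a$, and put
\[
\Lambda(a,b)=\{a,b\}\cup\{\mu(w): w\text{ is an }(A(a),A(b))\text{-wall}\}.
\]
We show in turn that these sets are coarsely connected, that they form slim triangles, and that they are bounded for adjacent vertices.

\subsection{Paths of walls}

\begin{lem}\label{lem:path}
Any two points of $\Lambda(a,b)$ are joined by a sequence in $\Lambda(a,b)$ in which consecutive terms $x,y$ satisfy $x\approx y$.
\end{lem}

\begin{proof}
Write $A=A(a)$ and $B=A(b)$. By Lemma~\ref{lem:excess}(i), walls in $A$ are close to $a$ and walls in $B$ are close to $b$. If $A\cap B=\varnothing$, then every $(A,B)$-wall is of one of these two kinds, and Lemma~\ref{lem:exits} finishes the proof.

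Otherwise let $o\in A\cap B$, and choose sweeps $A_0\subset\dots\subset A_m$ of $A$ and $B_0\subset\dots\subset B_n$ of $B$ from $o$. The graphs $G_{ij}=A_i\cup B_j$ are connected. The pairs $(i,j)$ for which $G_{ij}$ is light form a downward closed set that contains $(0,0)$ but neither $(m,0)$ nor $(0,n)$. Consider the lattice edges joining a light pair to a heavy pair. The heavy end of each is an $(A,B)$-wall. Following the staircase boundary of the light set, we can list these edges so that the first lies on the axis $j=0$, the last lies on the axis $i=0$, and consecutive ones are sides of a common unit square. Two walls at corners of a common square have at most four exits from one another. So we have a sequence of the required kind from $a$ to $b$.

Finally, let $w=A'\cup B'$ be an $(A,B)$-wall with $A',B'$ nonempty. Choose $o\in A'\cap B'$, and choose the sweeps through $A'$ and $B'$. Then $w$ is one of the heavy graphs $G_{ij}$. It therefore contains a wall of the sequence above, and is close to that wall by Lemma~\ref{lem:exits}.
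\end{proof}

\subsection{Slim triangles}

\begin{lem}\label{lem:slim}
Let $A,B,C$ be connected heavy graphs. For every $(A,B)$-wall $w$ there is an $(A,C)$-wall or a $(B,C)$-wall $y$ with $w\approx y$.
\end{lem}

\begin{proof}
Write $w=A'\cup B'$. If $A'$ or $B'$ is heavy, let $y$ be a wall contained in it. If $C$ misses $w$, let $y$ be a wall in $C$. In these cases $y$ has no exits from $w$. We may therefore assume that $A'$ and $B'$ are light, hence both nonempty, and that $C$ meets $w$.

Choose a sweep $C_0\subset C_1\subset\cdots$ of $C$ from a point of $w$, with $C_j=C_{j-1}\cup e_j$. Let $j$ be least such that one of $A'\cup C_j$ and $B'\cup C_j$ is connected and heavy. Such a $j$ exists, and $j\geq1$. By symmetry, assume that $A'\cup C_j$ is connected and heavy. Sweeping $C_j$ from a point of $A'$ and adding each term to $A'$, we find an $(A,C)$-wall $y$ with
\[
A'\subset y\subset A'\cup C_j.
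\]
By the choice of $j$, the graph $B'\cup C_{j-1}$ is disconnected or light. We consider two cases.

\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*]
\item \textit{$B'\cup C_{j-1}$ is disconnected.} Then $B'$ misses $C_{j-1}$, and meets $C_j$ at most in an endpoint of $e_j$. So $y\cap w$ consists of $A'$ and at most one further point, and $w\approx y$ by Proposition~\ref{prop:key}.

\item \textit{$B'\cup C_{j-1}$ is light.} Choose a large graph $L$ disjoint from it. We may assume that $L$ meets $e_j$ in at most one point. Indeed, either $e_j\subset B'$ and $L$ misses it, or the interior of $e_j$ misses $B'\cup C_{j-1}$. In the second case, make $L$ transverse to $e_j$, add to $L$ the subarc of $e_j$ spanned by the intersection points, and contract this subarc within a small disc. The resulting graph is still large.

Since $w$ is heavy, $L$ meets $w$, and it can only do so in $A'$. Thus $A'\cup L$ is connected and heavy. Sweeping it through $A'$ gives a wall $v$ with $A'\subset v\subset A'\cup L$. Now $v\cap w=A'$, while $v\cap y$ consists of $A'$ and at most one point of $e_j$. Two applications of Proposition~\ref{prop:key} give $w\approx v\approx y$. \qedhere
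\end{enumerate}
\end{proof}

\subsection{Adjacent vertices}

\begin{lem}\label{lem:adjacent}
Let $A,B$ be scaffolds for vertices $a,b$ with $d(a,b)\leq1$. Then $w\approx a$ for every $(A,B)$-wall $w$.
\end{lem}

\begin{proof}
Write $w=A'\cup B'$. A curve $\gamma\in a$ is attached to the rest of $A$ only at $p_\gamma$. So $A'\cap\gamma$ is empty or connected, and if it is nonempty then it contains $p_\gamma$, unless $A'\subset\gamma$. The same holds for $B'$ and the curves of $b$. It follows that $w$ meets every curve common to $a$ and $b$ in at most one component, with at most two exceptions, each of which it meets in at most two. If one of $a,b$ contains the other, we apply Lemma~\ref{lem:excess}(ii) to the smaller one and are done.

Suppose instead that $b$ is obtained from $a$ by an elementary move replacing $\alpha$ with $\beta$. The curve $\alpha$ crosses $\beta$ at most twice, and passes through at most two pairs of pants of $b$, in one arc each. Up to homeomorphism there are only finitely many configurations of a pair of pants, such an arc, and the base points. The construction of scaffolds therefore yields a scaffold $B_1$ for $b$ that meets $\alpha$ in a finite set whose size is bounded by an absolute constant.

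Every $(A,B_1)$-wall meets $\alpha$ in a bounded number of components, and meets the other curves of $a$ as described above. By Lemma~\ref{lem:excess}(ii), it is close to $a$. Every $(B,B_1)$-wall is close to $b$ by the first paragraph. Lemma~\ref{lem:slim}, with $C=B_1$, shows that $w$ is close to a wall of one of these two kinds.
\end{proof}

\begin{thm}\label{thm:hyp}
If no two witnesses are disjoint, then $\K(S,\W)$ is hyperbolic. The constant depends only on $g$, and is absolute if $\W$ is invariant.
\end{thm}

\begin{proof}
Let $h_0$ be the constant of Lemma~\ref{lem:path}, and let $\mathscr L(a,b)$ be the full subgraph spanned by the $h_0$-neighbourhood of $\Lambda(a,b)$. It is connected. Lemmas~\ref{lem:adjacent} and~\ref{lem:slim} give conditions (I) and (II) of Theorem~\ref{thm:gg}, with a constant $h$ that depends only on $g$ and is absolute if $\W$ is invariant.
\end{proof}

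\begin{rmk}\label{rmk:vokes}
Vokes's graph $\K'$ has the same vertices as $\K$, but each of its edges adds, removes or replaces a single curve. Its metric $d'$ satisfies $d\leq3d'$ and $d'\leq\xi(S)\,d$. Even for $\W=\{S\}$, the hyperbolicity constant of $\K'$ is unbounded: the subsets of a pants decomposition that contain a given curve form a $2$-bilipschitz embedded cube of dimension $\xi(S)-1$.

On the other hand, for invariant $\W$ the sets $\Lambda(a,b)$, suitably thickened, satisfy Theorem~\ref{thm:gg} in $\K'$ with $h=O(\xi(S))$. Here condition (I) for pairs with $d(a,b)\leq3$ follows from (I) and (II) in $\K$. So the hyperbolicity constant of $\K'$ is $O(\xi(S)\log(1+\xi(S)))$.
\end{rmk}

\section{$(S,\W)$ for which $\K(S,\W)$ is not hyperbolic}\label{sec:nonhyp}

The converse is well known \cite{BF,MS,Vokes}. We recall the argument, which does not need invariance.

\begin{prop}\label{prop:flat}
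If two witnesses $W_1,W_2$ are disjoint, then $\Z^2$ embeds quasi-isometrically in $\K(S,\W)$.
\end{prop}

\begin{proof}
Let $x$ be a pants decomposition containing $\partial W_1\cup\partial W_2$. Let $\varphi_i$ be a mapping class that is supported on $W_i$ and pseudo-Anosov there. The map $(m,n)\mapsto\varphi_1^m\varphi_2^n(x)$ is Lipschitz into the pants graph, and hence into $\K$. Every vertex of $\K$ cuts $W_i$, and adjacent vertices intersect at most twice. So subsurface projection from $\K$ to the curve graph of $W_i$ is coarsely Lipschitz \cite{MM2}. On that curve graph, $\varphi_i$ has positive translation length \cite{MM1} and $\varphi_{3-i}$ acts trivially. This gives the lower bound.
\end{proof}

Theorem~\ref{thm:hyp} and Proposition~\ref{prop:flat} together prove Theorems~\ref{thm:main} and~\ref{thm:genus}.

\section{Interpolating graphs}\label{sec:mj}

Fix $0\leq k<\xi(S)$, and let $\W_k$ be the set of subsurfaces of complexity greater than $k$. This is an invariant witness set, and we assume that no two of its members are disjoint. To prove Corollary~\ref{cor:mj}, we compare $\Pk(S)$ with $\K(S,\W_k)$ using absolute constants.

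\begin{lem}\label{lem:group}
If two pants decompositions $y,y'$ contain a common vertex $x$ of $\K(S,\W_k)$, then their distance in $\Pk(S)$ is at most $60$.
\end{lem}

\begin{proof}
For any multicurve, give each complementary component $Y$ the weight $\xi(Y)+1$, and call these components \emph{pieces}. If a subtree of the dual graph has total weight $\omega$, then gluing its pieces along its edges gives a subsurface of complexity $\omega-1$. In particular, the total weight of all the pieces is at most $\xi(S)+1$.

We first claim that $\xi(S)+1\leq7(k+1)$. A pants decomposition has $n=|\chi(S)|$ pieces, each of weight one, and $\xi(S)\leq3n/2$. A spanning tree of its dual graph has degree at most three. If $n\geq2$, some edge therefore divides it into two subtrees with at least $(n-1)/3$ vertices each. These give disjoint subsurfaces, one of which has complexity at most $k$. Hence $n\leq3k+4$, and the claim follows.

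Every piece of $x$ has weight at most $k+1$. We change $y$ into $y'$ piece by piece, noting that all the pieces of a subtree of weight at most $k+1$ can be changed along a single edge of $\Pk(S)$. If $k\leq2$, there are at most $21$ pieces, and we change them one at a time. Otherwise put $\lambda=(k+1)/4\geq1$, so that the total weight is at most $28\lambda$. At most $28$ pieces have weight greater than $\lambda$. Change these one at a time, and add the curves of $y'$ inside them to $x$. Now every piece has weight at most $\lambda$.

Choose a rooted spanning tree of the dual graph of $x$. As long as its weight exceeds $4\lambda$, choose a vertex $u$, as far from the root as possible, whose proper descendants have total weight at least $\lambda$. Each branch below $u$ has weight less than $2\lambda$, so some collection of these branches has total weight in $[\lambda,3\lambda)$. Together with $u$, they form a subtree of weight less than $4\lambda=k+1$. Change its pieces in one step, and delete the chosen branches from the tree. After at most $28$ such steps the remaining tree has weight at most $k+1$, and one more step completes the path.
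\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mj}]
Two adjacent vertices of $\Pk(S)$ either differ by an elementary move or contain a common vertex of $\K(S,\W_k)$. So the inclusion of the vertices of $\Pk(S)$ into $\K(S,\W_k)$ is $2$-Lipschitz, and its image is $1$-dense. Conversely, extend each vertex of a path in $\K(S,\W_k)$ to a pants decomposition. By Lemma~\ref{lem:group}, consecutive extensions are at distance at most $60$ in $\Pk(S)$. The inclusion is therefore a quasi-isometry with absolute constants, and Theorem~\ref{thm:main} proves the first assertion.

Now let $k\geq1$ and $j=\xi(S)-k$, and send each multicurve with $j$ components to a pants decomposition containing it. Such a multicurve is a vertex of $\K(S,\W_k)$, so by Lemma~\ref{lem:group} the choice matters by at most $60$. Two disjoint multicurves have a common extension, so the map is $120$-Lipschitz, and its image is $60$-dense. In the other direction, adjacent vertices of $\Pk(S)$ share at least $j$ curves, and any two sets of $j$ curves from one pants decomposition are equal or adjacent. Hence this map is also a quasi-isometry with absolute constants, which proves the second assertion.
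\end{proof}

\end{document}
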